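\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\F{\mathbb{F}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{The weight distributions of linear sets in $\PG(1,q^5)$\\ via a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of De Boeck and Van de Voorde on the weight distributions of $\F_q$-linear sets of rank $5$ in $\PG(1,q^5)$. A point of weight $2$ determines a cubic surface in $\PG(3,q)$, and if no larger weight occurs, the number $s$ of points of weight $2$ can be read off from one plane section of this surface. We find that $s\geq 2$ and $s\in[q-2\sqrt{q}+1,q+2\sqrt{q}+1]\cup\{2q,2q+1,2q+2,q^2+1\}$. This removes $3q$ and $3q+1$ from the original list, as its authors conjectured, and it excludes $2$-clubs for every $q$ without the use of a computer.
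\end{abstract}

\section{Introduction}

\subsection{Linear sets of rank 5 and their weights}

A linear set consists of the points of a projective space that have a coordinate vector in a given subspace over a subfield. Such sets occur in the theory of blocking sets, semifields and rank-metric codes (see e.g.\ \cite{polverino,SV}), and in these applications one often needs to know how many points of each weight a linear set can have. We consider this question for linear sets of rank $5$ on the line $\PG(1,q^5)$.

Let $q$ be a prime power and put $K=\F_{q^5}$. All subspaces, dimensions, spans $\langle\,\cdot\,\rangle$ and tensor products are taken over $\F_q$. We write $Kv$ for the point of $\PG(1,q^5)$ with coordinate vector $v$. A $5$-dimensional subspace $U$ of $K^2$ defines the {\em $\F_q$-linear set of rank $5$}
\[
L_U=\{Kv\mid v\in U\setminus\{0\}\},
\]
and the {\em weight} of a point $P$ is $\dim(U\cap P)$. The set $L_U$ is {\em scattered} if all its points have weight $1$. It is an {\em $i$-club} if one of its points has weight $i>1$ and the others have weight $1$. We abbreviate
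\[
I_q=[q-2\sqrt{q}+1,q+2\sqrt{q}+1].
\]

Our aim is to prove the following sharpened form of the Main Theorem of De Boeck and Van de Voorde \cite{DV}.

\begin{rtheorem}
Suppose that $S=L_U$ is a non-scattered $\F_q$-linear set of rank $5$ in $\PG(1,q^5)$ with more than one point. Then one of the following holds.
\begin{enumerate}[(a)]
\item The set $S$ is a $4$-club.
\item The largest weight is $3$, it is attained by a single point, and the number of points of weight $2$ is $0$, $q$ or $q^2$.
\item The largest weight is $2$, and the number $s$ of points of weight $2$ satisfies
\[
s\geq 2\quad\text{and}\quad s\in I_q\cup\{2q,2q+1,2q+2,q^2+1\}.
\]
\end{enumerate}
\end{rtheorem}
\begin{proof}
Subsection \ref{clubs} and Theorem \ref{weight3} deal with the sets having a point of weight at least $3$. Theorems \ref{etwo} and \ref{eone} deal with the remaining sets.
\end{proof}

\subsection{Connections with earlier work}

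\subsubsection{The original proof and the values $3q$ and $3q+1$}

In \cite{DV}, the linear set is viewed as the projection of a subgeometry $\PG(4,q)$ from a plane, and one counts the points of that plane which lie on extended lines of the subgeometry. After a study of the possible secant lines, the count splits into some twenty subcases, each with its own system of equations. We know of no other proof.

The list for $s$ obtained there also contains $3q$ and $3q+1$. It is conjectured in \cite[Subsection 1.2]{DV} that these two values can occur only when they coincide with $2q+2$ or $q^2+1$. Since $3q$ exceeds both $2q+1$ and $q+2\sqrt{q}+1$, part (c) proves this conjecture.

\subsubsection{Clubs and small values of $q$}

The question whether $2$-clubs exist comes from the theory of KM-arcs \cite{KM}. Their non-existence in $\PG(1,q^5)$ was shown in \cite{DV}, with a computer search for $q\leq 4$, where $1\in I_q$. Here it holds for all $q$ because a plane meets two skew lines in at least two points. For $q=2,3,4$, part (c) leaves the values
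\[
\{2,\ldots,6\},\qquad\{2,\ldots,8,10\},\qquad\{2,\ldots,10,17\},
\]
respectively. These are exactly the lists found by computer in \cite[Subsection 1.4]{DV}.

\subsubsection{Scattered linear sets}

The Main Theorem says nothing about scattered linear sets of rank $5$ in $\PG(1,q^5)$. Their classification was recently completed by Longobardi and Pepe \cite{LP}.

\subsection{Strategy for the proof of the Main Theorem}

\subsubsection{Bilinear forms and a cubic surface}

Once a point of weight $2$ is fixed, the weight of every other point is the corank of a $3\times 3$ matrix. If no weight exceeds $2$, these matrices span a $6$-dimensional space, in which we have to count the matrices of rank $1$. By duality, this is the same as counting the singular matrices in a $3$-dimensional space, that is, the points in a plane section of a cubic surface. This surface is either the union of a plane and a hyperbolic quadric, or it contains exactly two lines over $\F_q$, which are skew. In both cases the plane sections are easily listed.

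Apart from elementary facts on conics and quadrics, the only result we need is Hasse's bound, which is also used in \cite{DV}.

\begin{result}[{\cite{hasse}, \cite[Chapter 11]{hirschfeld}}]\label{hasse}
The number of $\F_q$-rational points of an absolutely irreducible cubic curve in $\PG(2,q)$ belongs to $I_q$. (For a singular curve this number is $q$, $q+1$ or $q+2$.)
\end{result}

\begin{remark}
The following ideas are borrowed, although we prove everything we use. Fixing one point of weight $2$ and counting the others by means of a plane cubic already occurs in several subcases of \cite[Theorem 4.5]{DV}. Lemma \ref{multiples} is a small case of the linear analogue of Vosper's theorem \cite{BSZ}. The count in Theorem \ref{weight3} is a special case of \cite[Theorem 3.4]{NPSZ}. The double count in Lemma \ref{section} is an instance of Delsarte's duality for bilinear forms \cite{delsarte}, which was applied to linear sets in \cite{SV}. The last step of Lemma \ref{lines} is the $3\times 3$ case of Kronecker's reduction of singular pencils \cite[Chapter XII]{gantmacher}. Determinantal equations of cubic surfaces are classical (see \cite[Chapter 9]{dolgachev}).
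\end{remark}

\subsubsection{Overview of this paper}

Section \ref{forms} expresses the weights as coranks of bilinear forms. Section \ref{large} uses this to settle parts (a) and (b). Section \ref{small} introduces the cubic surface and proves part (c).

\section{The bilinear forms attached to a point of weight 2}\label{forms}

Suppose that $S=L_U$ has a point of weight $2$. Applying an element of $\GL(2,K)$, we may assume that this point is $P_\infty=K(1,0)$ and that
\[
U\cap P_\infty=A\times\{0\},\qquad A=\langle 1,\gamma\rangle,\qquad\gamma\in K\setminus\F_q.
\]
As $5$ is prime, $\F_q(\gamma)=K$, so $1,\gamma,\ldots,\gamma^4$ is a basis of $K$. The second coordinates of the vectors of $U$ form a $3$-dimensional subspace $B$ of $K$, and there is an $\F_q$-linear map $f:B\to K$ such that
\[
U=\{(a+f(b),b)\mid a\in A,\ b\in B\}.
\]

Let $\Tr$ be the trace from $K$ to $\F_q$, and let $\perp$ denote orthogonality with respect to the non-degenerate form $\Tr(xy)$ on $K$. A {\em multiple} of a subspace $V$ of $K$ is a subspace $xV$ with $x\in K^*$; note that $(xV)^\perp=x^{-1}V^\perp$. We put
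\[
D=A^\perp,\qquad T=\langle 1,\gamma,\gamma^2\rangle,\qquad E=B\cap\gamma^{-1}B,\qquad e=\dim E.
\]
Like $B$, the subspaces $D$ and $T$ have dimension $3$.

\begin{lemma}\label{multiples}
The subspace $D$ is a multiple of $T$. Furthermore, $e\in\{1,2\}$, and $e=2$ if and only if $B$ is a multiple of $T$.
\end{lemma}
\begin{proof}
Take $\nu\neq 0$ orthogonal to $1,\gamma,\gamma^2,\gamma^3$. Then $\nu T$ is orthogonal to $A$, so $D=\nu T$.

We have $e\geq 3+3-5=1$. If $e=3$, then $\gamma B=B$ and $B$ is a vector space over $\F_q(\gamma)=K$, which is absurd. If $B=\mu T$, then $\mu A\subseteq E$, so $e=2$. Conversely, if $e=2$, then the $2$-dimensional subspaces $E$ and $\gamma E$ of $B$ meet non-trivially. Hence there is a $\mu\neq 0$ with $\mu,\gamma\mu\in E$. This gives $\mu,\gamma\mu,\gamma^2\mu\in B$, so $B=\mu T$.
\end{proof}

Define bilinear forms $\varphi$ and $\theta_x$, for $x\in K$, on $B\times D$ by
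\[
\varphi(b,d)=\Tr(f(b)d),\qquad\theta_x(b,d)=\Tr(xbd),
\]
and let $\Theta=\{\theta_x\mid x\in K\}$.

\begin{lemma}\label{weights}
\begin{enumerate}[(i)]
\item The point $K(x,1)$ has weight $3-\rk(\theta_x-\varphi)$.
\item The map $x\mapsto\theta_x$ is injective, so $\dim\Theta=5$. Exactly $q^e-1$ forms in $\Theta$ have rank $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $(xb,b)$ lies in $U$ if and only if $b\in B$ and $xb-f(b)\in A=D^\perp$. This says that $b$ is in the left kernel of $\theta_x-\varphi$, which proves (i).

For $x\neq 0$, the left kernel of $\theta_x$ is $B\cap x^{-1}A$. Its dimension is at most $2$, so $\theta_x\neq 0$. Its dimension equals $2$ if and only if $x^{-1}$ and $\gamma x^{-1}$ both lie in $B$, that is, if and only if $x^{-1}\in E$. This proves (ii).
\end{proof}

\section{Linear sets with a point of weight 3 or 4}\label{large}

\subsection{The clubs}\label{clubs}

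Distinct points meet $U$ in subspaces with trivial intersection, so their weights add up to at most $5$. In particular, $|S|>1$ excludes weight $5$, and a point of weight $4$ forces $S$ to be a $4$-club. If $S$ has a point of weight $3$, then all other points have weight at most $2$, and $S$ is a $3$-club if none of them has weight $2$.

\textbf{In the rest of the paper, $S$ has a point of weight $2$ and we use the notation of Section \ref{forms}.}

\subsection{Points of weight 3 and 2}

\begin{theorem}\label{weight3}
If $S$ has a point of weight $3$ and a point of weight $2$, then the number of points of weight $2$ is $q^e\in\{q,q^2\}$.
\end{theorem}
\begin{proof}
By Lemma \ref{weights}(i), the existence of a point of weight $3$ means that $\varphi\in\Theta$. So $\theta_x-\varphi$ runs through $\Theta$ as $x$ runs through $K$. By Lemma \ref{weights}(ii), exactly $q^e-1$ points $K(x,1)$ have weight $2$. The point $P_\infty$ is one more.
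\end{proof}

\section{Linear sets whose largest weight is 2}\label{small}

In this section, $S$ has $s\geq 1$ points of weight $2$ and no points of larger weight.

\subsection{A plane section of a cubic surface}

We regard bilinear forms on $B\times D$ as linear functionals on the $9$-dimensional space $B\otimes D$. Given bases of $B$ and $D$, we identify the tensor $\sum z_{ij}\,b_i\otimes d_j$ with the $3\times 3$ matrix $(z_{ij})$. A change of bases preserves the rank and multiplies the determinant by a non-zero constant.

Let $Z$ be the kernel of the multiplication map
\[
m:B\otimes D\to K,\qquad b\otimes d\mapsto bd.
\]
Since $\theta_x(z)=\Tr(x\,m(z))$, the space $Z$ is the annihilator of $\Theta$, so $\dim Z=4$. As $K$ has no zero divisors, {\em $Z$ contains no tensor of rank $1$}. Let $\V$ be the surface with equation $\det z=0$ in $\PG(Z)\cong\PG(3,q)$.

There is no point of weight $3$, so $\varphi\notin\Theta$ and $\Phi=\Theta\oplus\langle\varphi\rangle$ has dimension $6$. The annihilator $N$ of $\Phi$ is therefore a $3$-dimensional subspace of $Z$, and $\pi=\PG(N)$ is a plane of $\PG(Z)$. Let $n$ be the number of ($\F_q$-rational) points of $\pi\cap\V$.

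\begin{lemma}\label{section}
If $e=1$, then $s=n$. If $e=2$, then $s=n-q$.
\end{lemma}
\begin{proof}
Write $B^\vee$ and $D^\vee$ for the dual spaces. For non-zero $\lambda\in B^\vee$, consider the pairing
\[
N\times D^\vee\to\F_q,\qquad(z,\rho)\mapsto(\lambda\otimes\rho)(z).
\]
Both spaces have dimension $3$, so the left and right kernels have the same size:
\[
|\{z\in N\setminus\{0\}\mid(\lambda\otimes\mathrm{id})(z)=0\}|=|\{\rho\in D^\vee\setminus\{0\}\mid\lambda\otimes\rho\in\Phi\}|.
\]
Sum this equality over all $\lambda\neq 0$. On the left, each tensor of rank $2$ in $N$ is counted $q-1$ times, and those of rank $3$ are not counted. On the right, each form of rank $1$ in $\Phi$ is counted $q-1$ times. Since $N$ has no tensors of rank $1$, it has $(q-1)n$ tensors of rank $2$. Hence $\Phi$ contains $(q-1)n$ forms of rank $1$.

On the other hand, each element of $\Phi\setminus\Theta$ is uniquely of the form $c(\theta_x-\varphi)$ with $c\in\F_q^*$ and $x\in K$. By Lemma \ref{weights}, there are $(q-1)(s-1)$ forms of rank $1$ in $\Phi\setminus\Theta$ and $q^e-1$ in $\Theta$. So $n=s-1+\frac{q^e-1}{q-1}$.
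\end{proof}

\subsection{When $e=2$: a plane and a quadric}

\begin{theorem}\label{etwo}
If $e=2$, then $s\in\{q,q+1,q+2,2q,2q+1,2q+2,q^2+1\}$. In particular, $s$ is as in part (c) of the Main Theorem.
\end{theorem}
\begin{proof}
By Lemma \ref{multiples}, $B$ and $D$ have bases $\mu,\mu\gamma,\mu\gamma^2$ and $\nu,\nu\gamma,\nu\gamma^2$. As $1,\gamma,\ldots,\gamma^4$ are independent, $Z$ consists of the matrices in which each of the five antidiagonals has sum zero. These are the matrices
\[
z=\begin{pmatrix}0&x_0&x_1\\-x_0&x_2-x_1&x_3\\-x_2&-x_3&0\end{pmatrix},\qquad\text{with}\quad\det z=(x_1-x_2)(x_0x_3-x_1x_2).
\]
So $\V$ is the union of the plane $\pi_0:x_1=x_2$ and the hyperbolic quadric $\mathcal{Q}:x_0x_3=x_1x_2$, and $\pi_0\cap\mathcal{Q}$ is a non-degenerate conic.

If $\pi=\pi_0$, then $n=q^2+q+1$ and $s=q^2+1$. Otherwise, $\pi$ meets $\mathcal{Q}$ in $k\in\{q+1,2q+1\}$ points, of which $j\in\{0,1,2\}$ lie on the line $\pi\cap\pi_0$. Then $n=q+1+k-j$, so $s=k+1-j$, which is in the stated set. Finally, all these values are at least $2$, and $q,q+1,q+2\in I_q$.
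\end{proof}

\subsection{When $e=1$: two skew lines}

We say that a line of $\PG(Z)$ {\em lies on $\V$} if the restriction of $\det$ to this line is the zero polynomial.

\begin{lemma}\label{lines}
If $e=1$, then exactly two lines of $\PG(Z)$ lie on $\V$, and they are skew.
\end{lemma}
\begin{proof}
By Lemma \ref{multiples}, $B$ is not a multiple of $D$. By Lemma \ref{weights}(ii), there is a unique form $\theta_y$ of rank $1$ in $\Theta$, up to a factor in $\F_q^*$. Its left and right kernels are $2$-dimensional, so they are
\[
B_0=y^{-1}A\subset B\quad\text{and}\quad D_0=y^{-1}B^\perp\subset D.
\]
Put $L_1=Z\cap(B_0\otimes D)$ and $L_2=Z\cap(B\otimes D_0)$.

\textbf{Step 1: $L_1$ and $L_2$ define lines on $\V$.} Let $B'$ be any $2$-dimensional subspace of $B$. The space $m(B'\otimes D)^\perp$ consists of those $x$ for which $\theta_x$ vanishes on $B'\times D$. So it is $\langle y\rangle$ if $B'=B_0$, and $\{0\}$ otherwise. Since $\dim(B'\otimes D)=6$, we find
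\begin{equation}\label{dimension}
\dim\bigl(Z\cap(B'\otimes D)\bigr)=\begin{cases}2&\text{if }B'=B_0,\\1&\text{otherwise.}\end{cases}
\end{equation}
The same argument applies to $Z\cap(B\otimes D')$ for a $2$-dimensional subspace $D'$ of $D$, with $D_0$ in place of $B_0$. In particular, $\dim L_1=\dim L_2=2$. For suitable bases, all matrices in $L_1$ have third row zero and all matrices in $L_2$ have third column zero. So both lines lie on $\V$.

\textbf{Step 2: these lines are skew.} A non-zero element of $L_1\cap L_2=Z\cap(B_0\otimes D_0)$ has rank $2$, so it equals $b_1\otimes d_1+b_2\otimes d_2$ for bases $b_1,b_2$ of $B_0$ and $d_1,d_2$ of $D_0$. From $b_1d_1=-b_2d_2$ we get $b_1D_0=d_2B_0$. Hence $B^\perp$ is a multiple of $A$, and $B$ is a multiple of $A^\perp=D$, a contradiction.

\textbf{Step 3: there are no other lines.} Let $L=\langle z,z'\rangle$ define a line on $\V$. As $z$ has rank $2$, we can choose bases $b_1,b_2,b_3$ of $B$ and $d_1,d_2,d_3$ of $D$ such that
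\[
z=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad z'=\begin{pmatrix}X&u\\v^{\top}&c\end{pmatrix},
\]
where $I$ is the $2\times 2$ identity matrix, $X=(X_{ij})$ is a $2\times 2$ matrix and $u,v$ are columns. The polynomial
\[
\det(tz+z')=c\det(tI+X)-v^{\top}(tI+\adj X)\,u
\]
in $t$ is zero, so
\begin{equation}\label{pencil}
c=0,\qquad v^{\top}u=0,\qquad v^{\top}(\adj X)\,u=0.
\end{equation}
If $v=0$, then $L\subseteq\langle b_1,b_2\rangle\otimes D$, and $L=L_1$ by \eqref{dimension}. In the same way, $u=0$ implies $L=L_2$.

Suppose that $u$ and $v$ are both non-zero. For $G\in\GL(2,q)$, the change of bases which multiplies all matrices by $\mathrm{diag}(G,1)$ on the left and by $\mathrm{diag}(G^{-1},1)$ on the right fixes the matrix of $z$ and replaces $u$ by $Gu$. So we may assume that $u=(1,0)^{\top}$. Now \eqref{pencil} gives $v=(0,v_2)^{\top}$ with $v_2\neq 0$, and then $X_{21}=0$. Therefore
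\[
z=b_1\otimes d_1+b_2\otimes d_2,\qquad z'=b_1\otimes d'+b'\otimes d_2,
\]
where $d'=X_{11}d_1+X_{12}d_2+d_3$ and $b'=X_{22}b_2+v_2b_3$. Using $m(z)=m(z')=0$, we obtain
\[
b_1D=\langle b_1d_1,\,b_1d_2,\,b_1d'\rangle=\langle b_2d_2,\,b_1d_2,\,b'd_2\rangle=d_2B.
\]
Again $B$ is a multiple of $D$, a contradiction.
\end{proof}

\begin{theorem}\label{eone}
If $e=1$, then $s\geq 2$ and $s\in I_q\cup\{2q,2q+1,2q+2\}$.
\end{theorem}
\begin{proof}
Let $F$ be the restriction of $\det$ to $N$. By Lemma \ref{section}, $s$ is the number of points of $\pi$ at which $F$ vanishes. The plane $\pi$ meets both skew lines of Lemma \ref{lines}, so $s\geq 2$. It cannot contain both of them, so at most one line of $\pi$ lies on $\V$. Hence $F$ is a non-zero cubic form, and any two linear factors of $F$ over $\F_q$ are proportional.

Suppose first that $F$ is irreducible over $\F_q$. If it were not absolutely irreducible, it would define three distinct conjugate lines. Every rational point of the curve would lie on all three, contradicting $s\geq 2$. So $s\in I_q$ by Result \ref{hasse}.

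Otherwise $F=\ell Q$, where $\ell$ is a linear form and $Q$ is a quadratic form over $\F_q$. There are three possibilities.
\begin{itemize}
\item The conic $Q=0$ is non-degenerate. It has $q+1$ points, at most two of which are on the line $\ell=0$, so $s\in\{2q,2q+1,2q+2\}$.
\item The conic $Q=0$ is a pair of distinct conjugate lines. It has one rational point, so $s\in\{q+1,q+2\}\subset I_q$.
\item The form $Q$ splits over $\F_q$. Then $F$ is proportional to $\ell^3$, so $s=q+1\in I_q$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The construction can be reversed. The surface $\V$ depends only on $A$ and $B$. Every bilinear form on $B\times D$ equals $\varphi$ for a suitable $f$, so every plane of $\PG(Z)$ arises from a linear set with largest weight $2$. For example, $B=T$ and $\pi=\pi_0$ give a linear set with exactly $q^2+1$ points of weight $2$, for every $q$.
\end{remark}

\end{document}
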